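\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\proof}{\noindent\emph{Proof.}\ \ }
\newcommand{\qed}{~~$\Box$\medskip}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ch}{{\cal K}}

\title{Recognising asymmetric distance matrices\\ with a master tour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We settle the complexity of the master tour problem for the asymmetric
travelling salesman problem. A master tour is a tour which yields an optimal
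tour for every subset of the cities when the remaining cities are skipped.
Papadimitriou asked in 1994 whether deciding the existence of such a tour is
$\Sigma_2^p$-complete. Deineko, Rudolf and Woeginger showed that the problem is
polynomially solvable for symmetric distances, where master tours are
characterised by the four-point conditions of Kalmanson. We show that for
asymmetric distances no condition on a bounded number of cities characterises
master tours. Instead, we describe the matrices with a given master tour by an
exponentially large, irredundant system of linear inequalities which can be
checked in polynomial time. We then prove that for an arbitrary $n\times n$
matrix one can decide in $O(n^5)$ time whether a master tour exists, and
construct one if so. The variant in which every subset contains a given depot is
solved in $O(n^6)$ time.

\medskip\noindent{\bf Keywords.}
Combinatorial optimization, asymmetric travelling salesman problem, master tour,
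Kalmanson conditions, recognition algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{travelling salesman problem} (TSP) is given by a real
$n\times n$ matrix $C=(c_{ij})$, and the task is to find a permutation $\pi$ of
the cities $1,\ldots,n$ which minimises
\[
c(\pi):=\sum_{i=1}^{n-1}c_{\pi(i)\pi(i+1)}+c_{\pi(n)\pi(1)}\, .
\]
The problem is NP-hard, but it becomes easy for many classes of matrices defined
by linear inequalities; see the surveys \cite{BSurv,DKTW}. Such inequalities
refer to a particular numbering of the cities. Each class therefore comes with a
\emph{recognition problem}, which asks for a numbering under which the
inequalities hold. For the symmetric Demidenko matrices this problem was solved
by \c{C}ela, Deineko and Woeginger \cite{CDW}.

A particularly strong kind of tractability occurs for cities in convex position
in the plane. The tour along the boundary is optimal, and it stays optimal when
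any cities are left out. A tour with this property is called a \emph{master
tour}. Master tours are the ideal case of \emph{a priori} routing
\cite{Jaillet}, where a tour is fixed before it is known which cities need a
visit; see \cite{CPT} for recent work on asymmetric instances. We study the
following problem.

\begin{center}
\fbox{\begin{minipage}{11.3cm}\smallskip
\textbf{Problem:} {\sc Master Tour}\\[1ex]
\textbf{Instance:} A real $n\times n$ matrix $C$, not necessarily symmetric.\\[1ex]
\textbf{Task:} Find a tour which induces an optimal tour on every subset of the
cities, or report that none exists.\smallskip
\end{minipage}}
\end{center}

The definition places the decision version in $\Sigma_2^p$, and Papadimitriou
\cite{Papa} raised the question whether it is complete for this class. Deineko,
Rudolf and Woeginger \cite{DRW} resolved the symmetric case. They proved that
$\seq{1,\ldots,n}$ is a master tour for a symmetric matrix if and only if the
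conditions of Kalmanson \cite{Kal},
\begin{equation}\label{eq:kal}
\max\{c_{ij}+c_{kl},\ c_{il}+c_{jk}\}\le c_{ik}+c_{jl}
\qquad\mbox{for all } i<j<k<l,
\end{equation}
hold, and that a suitable numbering can be found in $O(n^2\log n)$ time. The
bound was lowered to $O(n^2)$ in \cite{CFT}. Later work characterised master
tours for the symmetric multi-stripe TSP \cite{stripe}, and showed that the
problem becomes $\Delta_2^p$-complete if only a listed family of subsets matters
\cite{vES}. Chen and Tan \cite{ChenTan} recognise a directed analogue of
(\ref{eq:kal}), but their conditions describe distances in planar digraphs
rather than master tours. For asymmetric matrices we know of no earlier
characterisation of master tours, and of no polynomial algorithm even for
testing a \emph{given} tour.

The symmetric theory does not carry over. The symmetric part of a matrix with a
master tour can be completely arbitrary. Moreover, there are arbitrarily large
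matrices without a master tour all of whose proper principal submatrices have
one, so that nothing like (\ref{eq:kal}) can work. Nevertheless, we prove that
{\sc Master Tour} is solvable in $O(n^5)$ time. Thus the answer to
Papadimitriou's question is negative for all distance matrices, unless
$\mathrm{P}=\mathrm{NP}$. We also determine all facets of the cone of matrices
with a given master tour, and we solve the variant with a depot.

Our search for the tour uses the key idea of \cite{CDW}. There, two cities are
fixed, the matrix is normalised at one of them, and the other cities are split
into consecutive blocks by comparing sums of entries. A tie between two sums
forces ties between all their terms. As a consequence, a tied block may be
ordered by \emph{any} solution of a smaller problem, and only the resulting
candidate has to be checked. In \cite{CDW} the smaller problem is the
recognition of Anti-Robinson matrices and the check is immediate. Here the
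smaller problem is {\sc Master Tour} itself, and we avoid an exponential
recursion by always normalising at the city which is being inserted. The check
needs a new structural result: a tour is a master tour as soon as it is not
beaten, on any subset, by a tour which goes round it twice. Splitting blocks by
pivots until they become modules is a standard technique; for its use in
seriation see \cite{CCNP}.

\smallskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:defi} contains the definitions. In Section~\ref{sec:chains} we
characterise master tours and show how to test a given tour.
Section~\ref{sec:modules} provides the lemmas on which the search rests, and
Section~\ref{sec:algo} presents the algorithm. The variant with a depot is the
subject of Section~\ref{sec:depot}, and Section~\ref{sec:summary} sums up.

\section{Definitions and notations}\label{sec:defi}

Throughout, $I=\{1,\ldots,n\}$ with $n\ge3$, and $C$ is a real $n\times n$
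matrix whose diagonal plays no role. A \emph{tour} on $S\subseteq I$ is an
ordering $\tau=\seq{x_1,\ldots,x_m}$ of $S$, read cyclically. Its \emph{arcs}
are $(x_1,x_2),\ldots,(x_m,x_1)$, and its length $c(\tau)$ is the sum of the
corresponding entries of $C$. We put $c(\tau)=0$ if $m\le1$. For $T\subseteq S$,
the subsequence of $\tau$ formed by the cities of $T$ is denoted by $\tau[T]$.

\begin{definition}
A tour $\pi$ on $I$ is a \emph{master tour} for $C$ if $\pi[S]$ is a shortest
tour on $S$ for every $S\subseteq I$. It is a \emph{master tour with depot $p$}
if this holds for every $S\subseteq I$ with $p\in S$.
\end{definition}

Let $C[J]$ be the principal submatrix on $J\subseteq I$. If $\pi$ is a master
tour for $C$, then $\pi[J]$ is a master tour for $C[J]$. The next definition
refers to the identity tour $\id=\seq{1,\ldots,n}$.

\begin{definition}\label{def:chain}
An \emph{odd chain} $\ch$ is a cyclic sequence of arcs
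$(u_1,v_1),\ldots,(u_m,v_m)$, with $m\ge3$ odd, such that
\begin{equation}\label{eq:order}
1=v_1\le u_2<v_2\le u_3<v_3\le\cdots\le u_m<v_m\le u_1\le n
\end{equation}
holds after the cyclic renumbering of the cities which turns $v_1$ into $1$.
Subscripts are taken modulo $m$. The pairs $(u_i,v_{i+1})$ are the \emph{chords}
of $\ch$, and the \emph{slack} of $\ch$ is
\[
\Delta(\ch):=\sum_{i=1}^m c_{u_iv_{i+1}}-\sum_{i=1}^m c_{u_iv_i}\, .
\]
The chain \emph{jumps over} a city $z$ if, for some $i$, the tour $\id$ visits
$z$ strictly between $u_i$ and $v_i$ on its way from $u_i$ to $v_i$.
\end{definition}

In words, the arcs of a chain follow one another around the identity tour, and
they may touch but not overlap. For example, if $i<j<k<l$ and $C$ is symmetric,
then the chain $(i,j),(j,k),(k,l)$ has slack $c_{ik}+c_{jl}-c_{ij}-c_{kl}$.

\begin{definition}
A set $B\subseteq I$ is a \emph{module} of $C$ if for every $k\in I\setminus B$
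the pair $(c_{ki},c_{ik})$ is the same for all $i\in B$.
\end{definition}

\noindent{\bf Notations.}
We write $F(S):=c(\id[S])$. The length of $\tau=\seq{x_1,\ldots,x_m}$ as a path
is $\ell(\tau):=\sum_{i=1}^{m-1}c_{x_ix_{i+1}}$. The words \emph{precedes} and
\emph{follows} refer to a sequence as it is written, not cyclically. A matrix is
\emph{normalised at $p$} if $c_{ip}=c_{pi}=0$ for all $i\ne p$. Running times
count additions, subtractions and comparisons.

\section{The relationship between master tours and odd chains}\label{sec:chains}

We call a tour on $S$ a \emph{two-lap tour} if it has the form $\seq{P,Q}$,
where $P$ and $Q$ are nonempty increasing sequences, $P$ starts with $\min S$,
and $\max P>\min Q$. The first lemma links these tours to odd chains.

\begin{lemma}\label{lem:chain}
Let $S\subseteq I$.
\begin{itemize}
\item[(i)] If all arcs of an odd chain $\ch$ are arcs of $\id[S]$, then some
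tour on $S$ has length $F(S)+\Delta(\ch)$.
\item[(ii)] Every two-lap tour on $S$ has length $F(S)+\Delta(\ch)$ for some odd
chain $\ch$ consisting of arcs of $\id[S]$.
\end{itemize}
\end{lemma}
\proof
(i) Deleting the arcs of $\ch$ cuts $\id[S]$ into $m$ segments, of which the
$i$-th leads from $v_i$ to $u_{i+1}$. The chord $(u_i,v_{i+1})$ joins the end of
segment $i-1$ to the start of segment $i+1$. Since $m$ is odd, always moving on
by two segments gives a single tour. Its length is $F(S)+\Delta(\ch)$.

(ii) Let $\rho=\seq{P,Q}$. Cut the increasing sequence of $S$ into maximal
segments $T_1,\ldots,T_k$ each of which lies in $P$ or in $Q$. The odd-numbered
segments form $P$, and $k\ge3$ because $\max P>\min Q$. If $k$ is odd, then
\[
\rho=\seq{T_1,T_3,\ldots,T_k,T_2,T_4,\ldots,T_{k-1}}.
\]
If $k$ is even, we regard $T_kT_1$ as one segment of $\id[S]$. This leaves
$k-1\ge3$ segments, and cyclically
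\[
\rho=\seq{T_kT_1,T_3,\ldots,T_{k-1},T_2,T_4,\ldots,T_{k-2}}.
\]
In both cases the arcs of $\id[S]$ between consecutive segments form an odd
chain, and $\rho$ is the tour constructed from this chain in (i).
\qed

The next lemma shows that tours with more laps need not be considered. Its proof
removes one lap from a tour and accounts for it by a two-lap tour on a suitable
subset.

\begin{lemma}\label{lem:peel}
Let ${\cal F}$ consist either of all subsets of $I$, or of all subsets
containing city $1$. Assume that $c(\rho)\ge F(S)$ for every $S\in{\cal F}$ and
every two-lap tour $\rho$ on $S$. Then $c(\tau)\ge F(S)$ for every
$S\in{\cal F}$ and every tour $\tau$ on $S$.
\end{lemma}
\proof
We use induction on $|S|$. Write $\tau=\seq{x_1,\ldots,x_m}$ with $x_1=\min S$.
There is nothing to prove if this sequence is increasing, which covers $m\le2$.
Otherwise let $s$ be the least index with $x_s<x_{s-1}$. Since
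$x_1<x_s<x_{s-1}$, there is a $t\le s-2$ with $x_t<x_s<x_{t+1}$. Put
\[
x:=x_t,\qquad y:=x_s,\qquad L:=\{x_{t+1},\ldots,x_{s-1}\}.
\]
The set $L$ is nonempty, all its cities are larger than $y$, and $\tau$ visits
them in increasing order on its way from $x$ to $y$. Let
\[
\lambda:=\ell(\seq{x,x_{t+1},\ldots,x_{s-1},y})-c_{xy}
\]
be the cost of this detour. Further, let $Z:=\{z\in S\colon x<z<y\}$ and
$S':=S\setminus Z$. Both $S\setminus L$ and $S'$ contain $x_1$, and so they
belong to ${\cal F}$. The induction hypothesis gives
\begin{equation}\label{eq:p1}
c(\tau)=c(\tau[S\setminus L])+\lambda\ge F(S\setminus L)+\lambda .
\end{equation}

The tour $\id[S'\setminus L]$ contains the arc $(x,y)$. Replace this arc by the
detour through $L$. The resulting tour $\rho$ on $S'$ first visits
$\{z\in S\colon z\le x\}\cup L$ in increasing order, and then
$\{z\in S\setminus L\colon z\ge y\}$ in increasing order. As $\max L>y$, it is a
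two-lap tour. Hence
\begin{equation}\label{eq:p2}
F(S'\setminus L)+\lambda=c(\rho)\ge F(S').
\end{equation}

Finally, $\id[S']$ also contains the arc $(x,y)$. Inserting the cities of $Z$
into this arc turns $\id[S']$ into $\id[S]$, and it turns $\id[S'\setminus L]$
into $\id[S\setminus L]$. The insertion costs the same in both cases, that is,
\begin{equation}\label{eq:p3}
F(S)-F(S')=F(S\setminus L)-F(S'\setminus L).
\end{equation}
From (\ref{eq:p1}), (\ref{eq:p2}) and (\ref{eq:p3}) we get
$c(\tau)\ge F(S\setminus L)+F(S')-F(S'\setminus L)=F(S)$.
\qed

\begin{theorem}\label{thm:char}
The tour $\id$ is a master tour for $C$ if and only if $\Delta(\ch)\ge0$ for
every odd chain $\ch$. It is a master tour with depot $1$ if and only if
$\Delta(\ch)\ge0$ for every odd chain $\ch$ which does not jump over city $1$.
\end{theorem}
\proof
For necessity, apply Lemma~\ref{lem:chain}(i) to the set $S$ of cities occurring
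in $\ch$, with city $1$ added in the second statement. Sufficiency follows from
Lemma~\ref{lem:chain}(ii) and Lemma~\ref{lem:peel}. For the second statement,
note that a chain of arcs of $\id[S]$ does not jump over any city of $S$.
\qed

In contrast to the symmetric case, the inequalities for long chains do not
follow from those for short ones. In fact, each chain defines its own facet of
the cone of matrices for which $\id$ is a master tour.

\begin{proposition}\label{prop:facet}
For every odd chain $\ch$ there is a matrix for which $\ch$ is the only odd
chain with negative slack.
\end{proposition}
\proof
Let $A=(a_{ij})$ with $a_{ij}:=(j-i)\bmod n$. In any odd chain we have
$a_{u_iv_{i+1}}-a_{u_iv_i}=a_{v_iv_{i+1}}$, and these numbers add up to $n$.
Thus every odd chain has slack $n$ with respect to $A$.

Let $\ch$ have $m$ arcs. Let the matrix $H$ be $1$ on the arcs of $\ch$, $-1$ on
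its chords, and $0$ elsewhere. The slack of an odd chain $\ch'$ with respect to
$H$ is an integer which is at least $-2m$. It equals $-2m$ if and only if every
arc of $\ch$ is an arc of $\ch'$ and every chord of $\ch$ is a chord of $\ch'$.
In that case the arc after $(u_i,v_i)$ in $\ch'$ ends in $v_{i+1}$. It is
therefore $(u_{i+1},v_{i+1})$, and so $\ch'=\ch$. Hence the matrix
$\frac{2m-1}{n}A+H$ has the required property.
\qed

The matrix $A$ also shows that the symmetric part of $C$ is of no help on its
own. Let $E$ be any symmetric matrix and let $M$ be large. Then the matrix with
entries $e_{ij}+M(a_{ij}-n/2)$ has symmetric part $E$ off the diagonal, and all
its slacks are positive. The next example shows that the \emph{existence} of a
master tour cannot be decided by inspecting small submatrices either.

\begin{example}\label{ex:star}
{\rm Let $n\ge5$ be odd. Put $c_{ij}=n-1$ for $j<i$ and $c_{ij}=0$ for $j>i$,
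and then add $1$ to the $n$ entries on the arcs of $\id$. For a proper subset
$S$ of $I$ we have $F(S)\le(n-1)+(n-2)$. Every tour on $S$ other than $\id[S]$
has at least two arcs $(i,j)$ with $j<i$, and thus length at least $2n-2$. Hence
every proper principal submatrix has a master tour. Moreover, $\id$ is the only
possible master tour for $C$, since a tour is determined by the tours it induces
on triples. But $c(\id)=2n-1$, while $\seq{1,3,\ldots,n,2,4,\ldots,n-1}$ has
length $2n-2$. So $C$ has no master tour. Adding $n$ to all off-diagonal entries
gives an example which satisfies the triangle inequality.}
\end{example}

Although there are exponentially many odd chains, they can be searched by
dynamic programming.

\begin{lemma}\label{lem:test}
One can decide in $O(n^5)$ time whether a given tour is a master tour for $C$.
The same holds for master tours with a given depot.
\end{lemma}
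\proof
We renumber the cities so that the given tour is $\id$. By
Theorem~\ref{thm:char} it suffices to compute, for each of the $O(n^2)$ choices
of $(u_1,v_1)$, the least slack of an odd chain with this first arc in $O(n^3)$
time. Renumber cyclically so that $v_1=1$, and put $h:=u_1$. For
$1\le u<v\le h$ and $e\in\{0,1\}$, let $W_e(u,v)$ be the minimum of
\[
\sum_{i=2}^k\left(c_{u_{i-1}v_i}-c_{u_iv_i}\right)
\]
over all $k\ge2$ with $k\equiv e\pmod 2$ and all sequences
$1\le u_2<v_2\le\cdots\le u_k<v_k\le h$ with $v_2<h$ and $(u_k,v_k)=(u,v)$. A
minimum over the empty set is $+\infty$. Put $G_0(v):=c_{hv}$ for $v<h$, and
$G_e(v):=+\infty$ in all other cases. Distinguishing between $k=2$ and $k>2$, we
obtain
\begin{align*}
W_e(u,v)&=\min\Bigl\{G_e(v),\ \min_{u'<u}\bigl(Y_{1-e}(u',u)+c_{u'v}\bigr)\Bigr\}-c_{uv},\\
\mbox{where }\ Y_e(u',u)&:=\min\{W_e(u',v')\colon u'<v'\le u\}.
\end{align*}
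We evaluate these $O(n^2)$ quantities in order of increasing $u$, each in $O(n)$
time. By (\ref{eq:order}), the least slack equals
\[
\min\{W_1(u,v)+c_{u1}-c_{h1}\colon 2\le u<v\le h\}.
\]
If there is a depot, we skip the first arcs which jump over it, and we put
$W_e(u,v):=+\infty$ for all arcs $(u,v)$ which do so.
\qed

\section{The relationship between master tours and modules}\label{sec:modules}

We now turn to the search for the tour. As in \cite{CDW}, we begin by making one
row and one column constant.

\begin{observation}\label{obs:norm}
Let $p\in I$. Put $c'_{ij}:=c_{ij}-c_{ip}-c_{pj}$ for $i,j\ne p$, and
$c'_{ip}=c'_{pi}:=0$. Then $C'$ is normalised at $p$, and on every subset of the
cities $C$ and $C'$ have the same optimal tours.
\end{observation}

Indeed, $C'$ arises by subtracting constants from rows and columns, which
changes the lengths of all tours on a fixed subset by the same amount.

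Let $C$ be normalised at $p$. Let $B\subseteq I\setminus\{p\}$, and let $k\ne p$
be a city outside $B$ which is known either to precede or to follow all cities
of $B$. We call $(c_{ki},c_{ik})$ the \emph{profile} of $i\in B$, and we put
\[
\kappa(i):=\begin{cases}
2c_{ki}-c_{ik}&\mbox{if $k$ precedes $B$,}\\
c_{ki}-2c_{ik}&\mbox{if $k$ follows $B$.}
\end{cases}
\]
For distinct $i,j\in B$ we write $i\lhd j$ if $c_{ij}<c_{ji}$, or if
$c_{ij}=c_{ji}$ and $\kappa(i)<\kappa(j)$. Note that $i\lhd j$ and $j\lhd i$
cannot both hold. Finally, let
\begin{equation}\label{eq:K}
K(B,k):=\{i\in B\colon i\lhd j\mbox{ for all $j\in B$ whose profile differs from that of $i$}\}.
\end{equation}
If $B$ contains two different profiles, then $K(B,k)\ne B$.

\begin{lemma}\label{lem:split}
Let $C$ be normalised at $p$, and let $\pi=\seq{p,\ldots}$ be a master tour. Let
$B\subseteq I\setminus\{p\}$ occupy consecutive positions of $\pi$, and let
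$k\notin B\cup\{p\}$ be such that $B$ contains two different profiles. Then
$K:=K(B,k)$ is nonempty and precedes $B\setminus K$ in $\pi$.
\end{lemma}
\proof
Let $i,j\in B$ have different profiles, and let $i$ precede $j$. We claim that
$i\lhd j$. The optimality of $\seq{p,i,j}$ gives $c_{ij}\le c_{ji}$, so we may
assume that $c_{ij}=c_{ji}$. The tour $\pi$ induces $\seq{k,i,j}$ on
$\{i,j,k\}$. Comparing it with $\seq{k,j,i}$ gives
\begin{equation}\label{eq:s1}
c_{ki}-c_{ik}\le c_{kj}-c_{jk}.
\end{equation}
If $k$ precedes $B$, we compare $\seq{p,k,i,j}$ with $\seq{p,k,j,i}$. If $k$
follows $B$, we compare $\seq{p,i,j,k}$ with $\seq{p,j,i,k}$. This gives,
respectively,
\begin{equation}\label{eq:s2}
c_{ki}\le c_{kj}\qquad\mbox{or}\qquad -c_{ik}\le-c_{jk}.
\end{equation}
The sum of (\ref{eq:s1}) and the relevant inequality in (\ref{eq:s2}) is
$\kappa(i)\le\kappa(j)$. Equality would force equality in both summands, and
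then the two profiles would agree. This proves the claim.

Thus, on pairs with different profiles, $\lhd$ is exactly the order of $\pi$.
Hence $i\in K$ if and only if no city of $B$ with another profile precedes $i$.
In other words, $K$ is the longest initial segment of $\pi[B]$ on which the
profile is constant.
\qed

A block which cannot be split in this way is a module. The next lemma says that
such a block may be ordered by any solution of a smaller instance.

\begin{lemma}\label{lem:subst}
Let $\pi$ be a master tour for $C$, and let $B$ be a module which occupies
consecutive positions of $\pi$. Let $k\notin B$, and let $\seq{k,\beta'}$ be a
master tour for $C[B\cup\{k\}]$. Then replacing the segment $\beta:=\pi[B]$ of
$\pi$ by $\beta'$ gives a master tour $\pi'$ for $C$.
\end{lemma}
\proof
Let $T\subseteq B$ be nonempty. Both $\seq{k,\beta[T]}$ and $\seq{k,\beta'[T]}$
are shortest tours on $T\cup\{k\}$. Since $B$ is a module, the two arcs at $k$
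cost the same in both tours. Hence $\ell(\beta[T])=\ell(\beta'[T])$.

Now let $S\subseteq I$. If $S\subseteq B$, then $\pi'[S]=\beta'[S]$ is optimal by
the choice of $\beta'$. If $S\cap B=\emptyset$, then $\pi'[S]=\pi[S]$. In the
remaining case, $\pi[S]$ and $\pi'[S]$ differ only in the path through $S\cap B$
and in the two arcs which enter and leave this path. The paths have the same
length by the first paragraph. The entering and leaving arcs cost the same
because $B$ is a module. So $c(\pi'[S])=c(\pi[S])$.
\qed

To choose among several candidate tours we use once more that a tie in a sum
forces ties in all terms. For a tour $\pi$ on $I$ let
\begin{equation}\label{eq:phi}
\Phi(\pi):=\sum_{S\subseteq I}c(\pi[S])
=\sum_{t=1}^{n-1}2^{\,n-1-t}\sum_{i=1}^n c_{\pi(i)\pi(i+t)},
\end{equation}
where positions are taken modulo $n$. The second equality holds because
$(\pi(i),\pi(i+t))$ is an arc of $\pi[S]$ precisely if $S$ contains these two
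cities and none of the $t-1$ cities between them. This is a special case of
Jaillet's formula \cite{Jaillet} for the expected length of an a priori tour. It
allows us to evaluate $\Phi$ in $O(n^2)$ time.

\begin{lemma}\label{lem:score}
If $\pi$ is a master tour and $\Phi(\pi')\le\Phi(\pi)$, then $\pi'$ is a master
tour.
\end{lemma}
\proof
We have $c(\pi'[S])\ge c(\pi[S])$ for all $S$. Since
$\Phi(\pi')\le\Phi(\pi)$, all these inequalities are equalities.
\qed

\section{A recognition algorithm for matrices with a master tour}\label{sec:algo}

Algorithm~\ref{alg:main} adds the cities one at a time. Suppose that a master
tour $\sigma$ on $\{1,\ldots,p-1\}$ is known. It need not be possible to insert
$p$ into $\sigma$, so we build a new tour. We normalise the matrix at $p$ and
try every city $x$ as the successor of $p$. For each choice, the procedure
{\sc Refine} splits the cities into an ordered list of modules, which we call
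blocks. Apart from $\{p\}$ and $\{x\}$, the blocks contain neither $p$ nor $x$.
The old tour $\sigma$ therefore supplies exactly the smaller solutions required
by Lemma~\ref{lem:subst}, and no recursive call is needed. The function $\Phi$
selects one of the candidates, and only the last tour is tested.

\begin{algorithm}[ht]
\caption{A recognition algorithm for matrices with a master tour}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{MasterTour}{$C,n$}
\State Set $\sigma:=\seq{1,2}$.
\For{$p=3$ to $n$}
\State Normalise $C[\{1,\ldots,p\}]$ at $p$ and call the result $C'$.
\For{$x=1$ to $p-1$}
\State Set $\pi_x:={}$\Call{Refine}{$C',p,x,\sigma$}.
\EndFor
\If{all $p-1$ calls failed} \Return ``no master tour''.
\EndIf
\State Let $\sigma$ be a tour $\pi_x$ which minimises $\Phi$ for $C'$.
\EndFor
\If{$\sigma$ passes the test of Lemma~\ref{lem:test}} \Return $\sigma$.
\Else\ \Return ``no master tour''.
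\EndIf
\EndProcedure
\Statex
\Procedure{Refine}{$C',p,x,\sigma$}
\State Set ${\cal B}:=(\{p\},\{x\},\{1,\ldots,p-1\}\setminus\{x\})$.
\While{some block $B$ of ${\cal B}$ is not a module of $C'$}
\State Choose $k\notin B$ for which $B$ contains two different profiles.
\State Compute $K:=K(B,k)$, reading the side of $k$ from ${\cal B}$.
\If{$K=\emptyset$} \Return FAIL.
\EndIf
\State Replace $B$ in ${\cal B}$ by the two blocks $K$, $B\setminus K$, in this order.
\EndWhile
\State Rotate $\sigma$ so that it starts with $x$, and order each block as in $\sigma$.
\State \Return the concatenation of the ordered blocks.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:refine}
Assume that $\sigma$ is a master tour for $C[\{1,\ldots,p-1\}]$ and that $C'$ has
a master tour $\pi=\seq{p,x,\ldots}$. Then {\sc Refine}$(C',p,x,\sigma)$ returns
a master tour for $C'$.
\end{lemma}
\proof
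We show that the blocks always occupy consecutive positions of $\pi$, in the
order given by ${\cal B}$. This is true at the start. In an iteration of the
loop, the block $B$ has at least two cities, so $p\notin B$. Also $k\ne p$,
because $C'$ is normalised at $p$. By Lemma~\ref{lem:split} the procedure does
not fail, and the property is preserved.

When the loop ends, all blocks are modules. Let $B$ be a block other than
$\{p\}$ and $\{x\}$. Then $B\cup\{x\}\subseteq\{1,\ldots,p-1\}$. By
Observation~\ref{obs:norm}, the tour $\sigma[B\cup\{x\}]$ is a master tour for
$C'[B\cup\{x\}]$. We apply Lemma~\ref{lem:subst} with $k=x$ to one such block
after the other. Each step gives a master tour in which the blocks keep their
positions, and the last step gives the output of {\sc Refine}.
\qed

The correctness of Algorithm~\ref{alg:main} now follows. A tour is returned only
if it has passed the test, so every returned tour is a master tour. Conversely,
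assume that $C$ has a master tour. Then every $C[\{1,\ldots,p\}]$ has one. We
show by induction that after the iteration for $p$, the tour $\sigma$ is a master
tour for this submatrix. The initial tour on two cities is trivially one. In the
iteration for $p$, Lemma~\ref{lem:refine} shows that at least one candidate
$\pi_x$ is a master tour for $C'$. By Lemma~\ref{lem:score} the selected
candidate is a master tour for $C'$ as well, and by Observation~\ref{obs:norm}
it is one for $C[\{1,\ldots,p\}]$. Hence the final tour passes the test.

\smallskip
\noindent{\bf The complexity of the algorithm.}
Every completed iteration of the loop in {\sc Refine} increases the number of
blocks, whether or not the choice of $x$ was right. So there are at most $n$
iterations. To find $B$ and $k$, we compare the row and column of every city
with those of one fixed city of its block. This takes $O(n^2)$ time, and so does
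the computation of $K$. Thus one call of {\sc Refine} and the evaluation of
$\Phi$ take $O(n^3)$ time. There are $O(n^2)$ calls, and the final test takes
$O(n^5)$ time. For integer input all numbers have at most $O(n)$ more bits than
the entries of $C$, so the algorithm is also polynomial in the bit model.

\smallskip
We have proved our main result.

\begin{theorem}\label{thm:main}
For an arbitrary real $n\times n$ matrix, Algorithm~\ref{alg:main} finds a master
tour or correctly reports that there is none. Its running time is $O(n^5)$.
\end{theorem}

\section{A recognition algorithm for master tours with a depot}\label{sec:depot}

In routing applications one city $p$, the depot, is always visited. By
Observation~\ref{obs:norm} we may assume that $C$ is normalised at $p$. Then
$c(\seq{p,\beta})=\ell(\beta)$ for every sequence $\beta$ of other cities. For
$T\subseteq I\setminus\{p\}$, let $\opt(T)$ be the least value of $\ell$ over all
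orderings of $T$. We call an ordering $\beta$ of $B\subseteq I\setminus\{p\}$ a
\emph{master path} on $B$ if $\ell(\beta[T])=\opt(T)$ for all $T\subseteq B$. Our
task is to find a master path on $I\setminus\{p\}$.

For a symmetric matrix, the master paths are exactly the Anti-Robinson orderings,
that is, those with $c_{ik}\ge\max\{c_{ij},c_{jk}\}$ whenever $j$ lies between
$i$ and $k$. Necessity follows by looking at triples, and sufficiency holds
because such a path is a minimum spanning tree. These orderings can be found in
$O(n^2)$ time \cite{PF}. The problem of this section is thus an asymmetric
extension of the subproblem used in \cite{CDW}.

Since the depot is fixed, we can no longer normalise at a newly inserted city.
We work from the top down instead, and we use the following lemma to identify a
correct choice before making any recursive call.

\begin{lemma}\label{lem:local}
Assume that there is a master path $\beta$ on $B$. If an ordering $\beta'$ of $B$
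satisfies $\ell(\beta'[T])=\opt(T)$ for all $T\subseteq B$ with $|T|\le4$, then
$\beta'$ is a master path.
\end{lemma}
\proof
For $|T|\ge2$, let $g(T):=c_{ij}$, where $i$ is the first and $j$ the last city
of $\beta[T]$. Define $g'$ from $\beta'$ in the same way. For every
$S\subseteq B$,
\begin{equation}\label{eq:moebius}
\ell(\beta[S])=\sum_{T\subseteq S,\ |T|\ge2}(-1)^{|T|}g(T).
\end{equation}
Indeed, the sets $T$ with given first city $i$ and last city $j$ contribute
$c_{ij}$ if $i$ and $j$ are adjacent in $\beta[S]$, and cancel otherwise. The
same identity holds for $\beta'$ and $g'$. The left-hand sides agree for
$|S|\le4$, so induction on $|T|$ gives $g(T)=g'(T)$ for $2\le|T|\le4$.

For larger $T$, let $T_0$ consist of the first and last cities of $\beta[T]$ and
of $\beta'[T]$. Then $2\le|T_0|\le4$, and
$g(T)=g(T_0)=g'(T_0)=g'(T)$. By (\ref{eq:moebius}),
$\ell(\beta'[S])=\ell(\beta[S])$ for all $S\subseteq B$.
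\qed

We call an ordered partition $(B_1,\ldots,B_r)$ of $B$ into $r\ge2$ nonempty
blocks \emph{good} if it satisfies the following two conditions.
\begin{itemize}
\item[(a)] For all $s<t$, the entries $c_{ij}$ with $i\in B_s$ and $j\in B_t$
have a common value $\gamma_{s,t}$.
\item[(b)] If $T\subseteq B$ with $1\le|T|\le4$ meets exactly the blocks with
indices $s_1<\cdots<s_q$, then
\[
\opt(T)=\sum_{a=1}^q\opt(T\cap B_{s_a})+\sum_{a=1}^{q-1}\gamma_{s_a,s_{a+1}}.
\]
\end{itemize}
Both conditions can be checked by enumeration in $O(n^4)$ time.

\begin{lemma}\label{lem:good}
Assume that $|B|\ge2$ and that there is a master path on $B$.
\begin{itemize}
\item[(i)] For every good partition of $B$, concatenating arbitrary master paths
on its blocks gives a master path on $B$.
\item[(ii)] A good partition of $B$ exists and can be found in $O(n^5)$ time.
\end{itemize}
\end{lemma}
\proof
(i) By (a) and (b), the concatenation is optimal on all sets of at most four
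cities. So Lemma~\ref{lem:local} applies.

(ii) Put $d_{ij}:=\min\{c_{ij},c_{ji}\}$. For each $x\in B$ we run the loop of
{\sc Refine}, starting from $(\{x\},B\setminus\{x\})$, with two changes. The
profile of a city $i$ with respect to $k$ is now the number $d_{ki}$. Further,
$\kappa(i):=d_{ki}$ if $k$ precedes the block of $i$, and $\kappa(i):=-d_{ki}$ if
$k$ follows it. The relation $\lhd$ and the set (\ref{eq:K}) are defined as
before. The loop continues as long as some block contains two different profiles
with respect to some city $k\in B$ outside this block. If it does not fail, we
check whether the resulting partition is good. This takes $O(n^4)$ time for each
$x$.

It remains to show that we succeed if $x$ is the first city of a master path
$\beta$. Let $i$ precede $j$ in $\beta$. Optimality on $\{i,j\}$ gives
$c_{ij}=d_{ij}\le c_{ji}$. Suppose that $c_{ij}=c_{ji}$. If $k$ precedes both
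cities, then comparing the paths $\seq{k,i,j}$ and $\seq{k,j,i}$ gives
$d_{ki}\le d_{kj}$. If $k$ follows both, then comparing $\seq{i,j,k}$ and
$\seq{j,i,k}$ gives $d_{kj}\le d_{ki}$. Hence $i\lhd j$ whenever the two profiles
differ. As in the proofs of Lemmas~\ref{lem:split} and~\ref{lem:refine}, it
follows that the loop does not fail and that the blocks are consecutive segments
of $\beta$, in the right order.

At the end, for $i\in B_s$ and $j\in B_t$ with $s<t$, the value $c_{ij}=d_{ij}$
depends neither on the choice of $i$ nor on that of $j$. This is (a). Condition
(b) holds because $\beta[T]$ is the concatenation of the paths
$\beta[T\cap B_{s_a}]$, and all these paths are optimal.
\qed

The algorithm starts with $B=I\setminus\{p\}$. For a set $B$ with $|B|\ge2$, it
searches for a good partition as in Lemma~\ref{lem:good}(ii), and it rejects the
instance if none is found. Otherwise it orders the blocks of the first good
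partition recursively and concatenates the results. If a master path on
$I\setminus\{p\}$ exists, then every subset has one. By Lemma~\ref{lem:good} and
induction, the algorithm then produces a master path $\beta$. In any case, we
accept only if $\seq{p,\beta}$ passes the test of Lemma~\ref{lem:test} with depot
$p$. Fewer than $n$ sets are partitioned in total, which gives the following
theorem.

\begin{theorem}\label{thm:depot}
For an arbitrary real $n\times n$ matrix and a city $p$, one can find a master
tour with depot $p$, or decide that there is none, in $O(n^6)$ time.
\end{theorem}

\section{Summary}\label{sec:summary}

The master tour problem, previously known to be tractable for symmetric
distances, is polynomially solvable for all distance matrices, with or without a
depot. In the asymmetric case the Kalmanson conditions are replaced by the odd
chain inequalities. These involve arbitrarily many cities and none of them is
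redundant, yet they can be checked by dynamic programming. The tour itself is
found by carrying the block decomposition of \cite{CDW} over to asymmetric
matrices.

The matrices with a master tour thus form a polynomially recognisable class on
which the asymmetric TSP is solved, together with its a priori version for every
distribution of the active cities. We do not know whether the bounds $O(n^5)$ and
$O(n^6)$ can be improved.

\end{document}
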